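\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DKL}{D_{\mathrm{KL}}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\ball}{\mathsf{B}}

\begin{document}

\title{Factorization of Variance and Entropy in Spin Systems,\\ One Vertex at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the mixing time bounds for Glauber dynamics that Chen \cite{Chen} derived from balanced separators. Instead of factorizing variance or entropy across a whole separator, we remove its vertices one by one and bound the cost of each removal by an elementary inequality. We obtain the following.
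\begin{enumerate}
\item On graphs of treewidth $t$, the dynamics mixes in time $n^{O(1+t\log(1+\lambda))}$ for the hardcore model and $n^{O(t\Delta)}$ for colorings with $q\ge\Delta+2$. These are Chen's bounds.
\item For the hardcore model on planar graphs of bounded degree, strong spatial mixing gives mixing time $O(n\log^2 n)$, where the previous bound was $O(n\log^4 n)$.
\end{enumerate}
\end{abstract}

\section{Introduction}

A spin system on an $n$-vertex graph $G=(V,E)$ assigns random spins to the vertices, with interactions along the edges. The law $\mu$ of the configuration $\sigma$ is the \emph{Gibbs distribution}. We study two examples. In the \emph{hardcore model} with fugacity $\lambda>0$, the configuration $\sigma\in\{0,1\}^V$ is the indicator of an independent set $I$, chosen with probability proportional to $\lambda^{|I|}$. In the \emph{coloring model}, $\sigma$ is a uniformly random proper $q$-coloring.

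A step of the \emph{Glauber dynamics} selects a uniformly random vertex and redraws its spin from $\mu$ given all other spins. The \emph{mixing time} is the number of steps needed, from the worst start, to come within total variation distance $1/4$ of $\mu$. It can be bounded through \emph{approximate tensorization} (AT) of variance or of entropy \cite{CMT15}. AT with multiplier $M$ means that, respectively,
\[
\Var f\le M\sum_{v\in V}\E[\Var_v f]\quad\text{for all } f,
\qquad
\Ent f\le M\sum_{v\in V}\E[\Ent_v f]\quad\text{for all } f\ge0 .
\]

Chen \cite{Chen} proved AT on graphs of bounded treewidth, and on planar graphs under spatial mixing, by factorizing recursively across separators. His proofs combine several tools: three factorization lemmas, two of which rest on the spectral independence theorem; a reduction from overlapping blocks to marginals; and the low-diameter decomposition of Linial and Saks \cite{LS93}.

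In this paper we prove his three main theorems, under the same hypotheses, without these tools. Each proof rests on one \emph{removal inequality}, which compares the fluctuation of $f$ on a set $U$ with its fluctuation on $U\setminus\{v\}$. The first two theorems concern treewidth, and their implied constants are absolute.

\begin{theorem}\label{thm:hardcore}
For every $\lambda>0$ and every $n$-vertex graph of treewidth $t\ge1$, the Glauber dynamics for the hardcore model with fugacity $\lambda$ has mixing time $n^{O(1+t\log(1+\lambda))}$.
\end{theorem}

\begin{theorem}\label{thm:coloring}
For every $n$-vertex graph of treewidth $t\ge1$ and maximum degree $\Delta\ge3$, and every $q\ge\Delta+2$, the Glauber dynamics for $q$-colorings has mixing time $n^{O(t\Delta)}$.
\end{theorem}

Other polynomial bounds for these graphs have been proved with canonical paths or flows \cite{BKMP05,EF23,Marin}; see also \cite{DGM21}. Closest to our proof is that of Heinrich \cite{Hei20}, and the plan of deleting separator vertices one at a time appears there. He bounds the cost of a deletion for colorings by the projection--restriction method of \cite{JSTV04} together with estimates on the number of list colorings. His bound is $n^{O(t^3)}$, which has the advantage of not involving $\Delta$. For vertex-by-vertex inductions on trees, see \cite{JSTV04,EHSV}. Our contribution to this plan is a pair of removal inequalities (Lemmas~\ref{lem:hardcore} and~\ref{lem:coloring}) that take a few lines each and give the exponents above. They need no paths, congestion bounds or auxiliary decomposition theorem.

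The third theorem assumes \emph{strong spatial mixing} (SSM, Definition~\ref{def:ssm}). It improves the bound $O(n\log^4n)$ of \cite[Theorem 1.3]{Chen}. Deterministic counting in this setting is due to Yin and Zhang \cite{YZ13}.

\begin{theorem}\label{thm:planar}
If the hardcore model with fugacity $\lambda>0$ on an $n$-vertex planar graph of maximum degree $\Delta$ satisfies SSM, then its Glauber dynamics has mixing time $O(n\log^2n)$. The implied constant depends only on $\lambda$, $\Delta$ and the parameters of SSM.
\end{theorem}

Under SSM, removing $v$ costs a sum over $r$ of the entropy in the ball of radius $r$ around $v$, weighted by an exponentially small factor. This expansion, and the way we absorb its tail, follow the martingale method of Lu and Yau \cite{LY93} for $\mathbb{Z}^d$. Their argument uses that a vertex lies in only polynomially many balls of radius $r$, which fails in planar graphs. However, a planar graph has a balanced separator made of three shortest paths \cite{LT79,Tho04}, and a vertex lies in at most $6r+3$ of the balls centered on those paths. The same count is used in \cite{HOQRS} to bound generalized coloring numbers. Combining it with the expansion appears to be new, and it gives Theorem~\ref{thm:planar} by one linear recursion.

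Chen also extends his planar bound to graphs of polynomially bounded local treewidth. We recover that extension from the same removal inequality, and save one logarithm (Theorem~\ref{thm:local}).

\paragraph{Paper organization.}
Section~\ref{sec:pre} lists the standard facts we use. Section~\ref{sec:approach} turns a removal inequality for variance into AT, and Section~\ref{sec:tw} applies this to Theorems~\ref{thm:hardcore} and~\ref{thm:coloring}. Section~\ref{sec:ssm} treats SSM, and its removal inequality is proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

\subsection{Spin systems}

A \emph{pinning} is a configuration $\eta$ on a subset of $V$ that has positive probability. We write $\mu^\eta$ for $\mu$ conditioned on $\eta$, and $\mu^\eta_v$ for its marginal at $v$. Let $\mu_{\min}$ be the least positive value of $\mu$. We abbreviate $U\setminus\{v\}$ to $U-v$. The set of vertices within distance $r$ of a vertex $v$ or a set $S$ is $\ball(v,r)$ or $\ball(S,r)$. Distances are always measured in $G$, and $n\ge2$ throughout.

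\subsection{Variance and entropy}

For $f\ge0$ let $\Ent f=\E[f\log f]-(\E f)\log(\E f)$. For $U\subseteq V$, the symbols $\E_Uf$, $\Var_Uf$ and $\Ent_Uf$ denote expectation, variance and entropy conditional on the spins outside $U$. With $f$ understood, put
\[
\VV(U)=\E[\Var_Uf],\qquad \HH(U)=\E[\Ent_Uf],
\]
and write $\VV(v)$ and $\HH(v)$ when $U=\{v\}$. Note that $\VV(U)$ is the minimum of $\E[(f-g)^2]$ over all $g$ that depend only on the spins outside $U$. The minimum is attained at $g=\E_Uf$.

The first lemma records the chain rule and the tensorization of product measures.

\begin{lemma}[see \cite{MSW04}]\label{lem:basic}
The following hold for $\HH$, and likewise for $\VV$.
\begin{enumerate}
\item If $X\subseteq U$, then $\HH(U)=\HH(X)+\E[\Ent_U(\E_Xf)]$. In particular $\HH(X)\le\HH(U)$.
\item If $U_1,\dots,U_k$ are the components of $G[U]$, then $\HH(U)\le\sum_i\HH(U_i)$.
\end{enumerate}
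\end{lemma}

\begin{lemma}[see {\cite[Chapter 12]{LP17}} and \cite{CLV21}]\label{lem:mix}
AT of variance with multiplier $M\ge1$ gives mixing time $O(Mn\log(4/\mu_{\min}))$. AT of entropy with multiplier $M\ge1$ gives mixing time $O(Mn\log\log(4/\mu_{\min}))$.
\end{lemma}

\subsection{Balanced separators}

Call $S\subseteq U$ a \emph{balanced separator} of $U$ if each component of $G[U\setminus S]$ has at most $|U|/2$ vertices.

\begin{lemma}[\cite{RS86}]\label{lem:twsep}
If $G[U]$ has treewidth at most $t$, then $U$ has a balanced separator of size at most $t+1$.
\end{lemma}

\begin{lemma}[\cite{LT79,Tho04}]\label{lem:plsep}
If $G$ is planar, then every $U\subseteq V$ has a balanced separator $S$ contained in the union of three shortest paths of $G$. Consequently $|S\cap\ball(u,r)|\le6r+3$ for all $u$ and $r$.
\end{lemma}

\begin{proof}
We recall the classical argument. At most one component of $G$ holds more than half of $U$, so we may assume that $G$ is connected, with at least three vertices. Fix a breadth-first tree $T$, and then add edges to triangulate $G$. The edges outside $T$ are dual to a spanning tree $T^*$ on the faces. Charge each vertex of $U$ to an incident face, and choose a face $F$ such that each component of $T^*-F$ has charge at most $|U|/2$. Let $P$ be the union of the paths in $T$ from the root to the three corners of $F$. Each component of $T^*-F$ is cut off from the other faces by a fundamental cycle with all vertices in $P$. Hence a component of $G-P$ is charged to only one component of $T^*-F$, and $S=U\cap P$ is balanced.

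Finally, any two vertices of $\ball(u,r)$ are within distance $2r$, so a shortest path contains at most $2r+1$ of them.
\end{proof}

\section{Approximate Tensorization via Vertex Removal}\label{sec:approach}

On graphs of bounded treewidth, it is enough to know the cost of removing one vertex.

\begin{proposition}\label{prop:removal}
Let $G$ have treewidth $t\ge1$, and let $\alpha,\beta\ge1$. Suppose that
\begin{equation}\label{eq:removal}
\VV(U)\le\alpha\,\VV(U-v)+\beta\,\VV(v)\qquad\text{for all $f$ and all } v\in U\subseteq V .
\end{equation}
Then $\mu$ satisfies AT of variance with multiplier $\beta n^{4t\log_2\alpha}$.
\end{proposition}

\begin{proof}
We show by induction on $j$ that $\VV(U)\le\beta\alpha^{(t+1)j}\sum_{v\in U}\VV(v)$ whenever $|U|<2^j$. For $j=0$ the set $U$ is empty. For $j\ge1$, take a balanced separator $S$ of $U$ with $|S|\le t+1$. Removing its vertices in turn with \eqref{eq:removal} gives
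\[
\VV(U)\le\alpha^{t+1}\Big(\VV(U\setminus S)+\beta\sum_{v\in S}\VV(v)\Big).
\]
The components of $G[U\setminus S]$ have fewer than $2^{j-1}$ vertices, so Lemma~\ref{lem:basic}(2) and the induction hypothesis complete the step. Now take $U=V$ and $j=\lfloor\log_2n\rfloor+1$, for which $(t+1)j\le4t\log_2n$.
\end{proof}

\section{Rapid Mixing on Graphs of Bounded Treewidth}\label{sec:tw}

We now verify \eqref{eq:removal} for each model. Both lemmas hold on arbitrary graphs.

\subsection{Hardcore model}

\begin{lemma}\label{lem:hardcore}
The hardcore model satisfies \eqref{eq:removal} with $\alpha=1+2\lambda$ and $\beta=2(1+\lambda)$.
\end{lemma}

\begin{proof}
Let $g=\E_{U-v}f$, so that $\E[(f-g)^2]=\VV(U-v)$. Let $\sigma^-$ be $\sigma$ with the spin at $v$ set to $0$. Since $g(\sigma^-)$ depends only on the spins outside $U$,
\[
\VV(U)\le\sum_\sigma\mu(\sigma)\big(f(\sigma)-g(\sigma^-)\big)^2 .
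\]
The terms with $\sigma_v=0$ add up to at most $\VV(U-v)$. The remaining independent sets have $\mu(\sigma)=\lambda\mu(\sigma^-)$, so their terms add up to at most
\[
2\sum_{\sigma:\,\sigma_v=1}\mu(\sigma)\big(f(\sigma)-f(\sigma^-)\big)^2
+2\lambda\sum_{\sigma:\,\sigma_v=1}\mu(\sigma^-)\big(f(\sigma^-)-g(\sigma^-)\big)^2 .
\]
The first sum equals $(1+\lambda)\VV(v)$, by the formula for the variance of a two-valued variable. The second is at most $\VV(U-v)$, because $\sigma^-$ determines $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hardcore}]
We have $1+2\lambda\le(1+\lambda)^2$ and $1+\lambda\le n^{\log_2(1+\lambda)}$. So Proposition~\ref{prop:removal} gives AT of variance with multiplier $n^{O(1+t\log(1+\lambda))}$. If $\lambda\ge1/(8n)$, then $\log(1/\mu_{\min})\le n\log(8n(1+\lambda))$, and Lemma~\ref{lem:mix} finishes the proof.

If $\lambda<1/(8n)$, run the chain for $T=\lceil n\log(8n)\rceil$ steps from any start. A given vertex then has spin $1$ with probability at most $(1-1/n)^T+\lambda\le1/(4n)$. Thus the law of the chain gives mass at least $3/4$ to the empty set. So does $\mu$, by stationarity, and hence the mixing time is at most $T$.
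\end{proof}

\subsection{List colorings}

Let $G$ have maximum degree $\Delta$. Give each vertex $v$ a list $L_v$ with $\deg(v)+2\le|L_v|\le q$, and let $\mu$ be uniform on the proper colorings from these lists.

\begin{lemma}\label{lem:coloring}
List colorings satisfy \eqref{eq:removal} with $\alpha=1+2K$ and $\beta=2K$, where $K=2^\Delta q$.
\end{lemma}

\begin{proof}
Again let $g=\E_{U-v}f$. Pin the spins outside $U$, so that $g$ becomes a function of $\sigma_v$ alone. Draw $\sigma$ from the pinned distribution, let $p$ be the law of $\sigma_v$, and obtain $\sigma'$ by redrawing the color of $v$.

Take colors $c,c'$ with $p(c),p(c')>0$. No pinned neighbor of $v$ has color $c'$. An unpinned neighbor has at least two available colors whatever the other colors are, so it avoids $c'$ with conditional probability at least $1/2$. Given $\sigma_v=c$, all neighbors therefore avoid $c'$ with probability at least $2^{-\Delta}$, and in that case $\sigma'_v=c'$ with probability at least $1/q$. Hence $p(c)p(c')\le p(c)\le K\Pr[\sigma_v=c,\,\sigma'_v=c']$.

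Multiply by $\frac12(g(c)-g(c'))^2$, sum over $c$ and $c'$, and average over the pinning. This gives the first inequality in
\[
\E[\Var_Ug]\le K\,\E[\Var_vg]\le2K\big(\E[\Var_vf]+\E[(f-g)^2]\big)=2K\big(\VV(v)+\VV(U-v)\big).
\]
The lemma follows, since $\VV(U)=\VV(U-v)+\E[\Var_Ug]$ by the chain rule.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coloring}]
We have $\mu_{\min}\ge q^{-n}$. So Lemma~\ref{lem:coloring}, Proposition~\ref{prop:removal} and Lemma~\ref{lem:mix} give mixing time $n^{O(t(\Delta+\log q))}$ for list colorings, as in \cite[Theorem 4.5]{Chen}. For $q\le2\Delta$ this is $n^{O(t\Delta)}$. For $q>2\Delta$, the classical coupling bound gives mixing time $O(\Delta n\log n)$ on every graph \cite{Jer95}, \cite[Chapter 14]{LP17}.
\end{proof}

\section{Rapid Mixing via Strong Spatial Mixing}\label{sec:ssm}

From now on $\mu$ is the hardcore distribution on a graph of maximum degree $\Delta$, and it is assumed to have the following property.

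\begin{definition}[Strong spatial mixing]\label{def:ssm}
SSM holds with parameters $C>0$ and $\theta\in(0,1)$ if
\[
|\mu^\tau_v(1)-\mu^\xi_v(1)|\le C\theta^r
\]
whenever $\tau$ and $\xi$ are pinnings on the same subset of $V-v$ that differ only at distance at least $r$ from $v$.
\end{definition}

The definition in \cite{Chen} places this bound on $|\mu^\tau_v(c)/\mu^\xi_v(c)-1|$. Taking $c=0$ shows that it implies ours. Below, \emph{constants} may depend on $\lambda,\Delta,C,\theta$, but not on $G$.

Here is the removal inequality for entropy. Its proof is in Section~\ref{sec:proof}.

\begin{lemma}\label{lem:ent}
There is a constant $A\ge1$ such that, for all $f\ge0$ and all $v\in U\subseteq V$,
\begin{equation}\label{eq:ent}
\HH(U)\le\HH(U-v)+A\sum_{r\ge0}\theta^r\,\HH\big(U\cap\ball(v,r)\big).
\end{equation}
More generally, let $\ell\ge0$ and $U\cap\ball(v,\ell)\subseteq X\subseteq U$, and put $X_r=X\cup(U\cap\ball(v,r))$. Then
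\begin{equation}\label{eq:entX}
\HH(U)-\HH(U-v)\le A\Big(\HH(X)-\HH(X-v)+\sum_{r>\ell}\theta^r\,\HH(X_r)\Big).
\end{equation}
\end{lemma}

Write $w(U)=\sum_{u\in U}\HH(u)$. Let $\gamma_j\ge1$ be the least number such that
\[
\HH(U)\le\gamma_j\,w(U)\qquad\text{for all $f\ge0$ and all $U$ with }|U|\le2^j .
\]
Thus $\gamma_0=1$, the sequence is nondecreasing, and it stops changing once $2^j\ge n$. Also, \emph{$\gamma_j$ is bounded in terms of $j$ and $\lambda$ alone}. Indeed, pinning $V\setminus U$ leaves a hardcore model on one of finitely many graphs with at most $2^j$ vertices. Each has an irreducible Glauber dynamics, hence a positive log-Sobolev constant \cite{DS96}, and hence AT of entropy with a finite multiplier \cite[Proposition 1.1]{CMT15}.

We will use that $|\ball(v,r)|\le(\Delta+1)^r\le2^{\Delta r}$. Since $\mu_{\min}=e^{-O(n)}$, Lemma~\ref{lem:mix} bounds the mixing time by $O(\gamma_{\lceil\log_2n\rceil}\,n\log n)$.

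\subsection{Planar graphs}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
It suffices to show that $\gamma_j=O(j)$ for $j\ge1$. Let $|U|\le2^j$, and let $S$ be the separator of Lemma~\ref{lem:plsep}. Remove its vertices in turn, using \eqref{eq:ent} and the monotonicity of $\HH$:
\begin{align*}
\HH(U)&\le\HH(U\setminus S)+A\sum_{r\ge0}\theta^r\sum_{v\in S}\HH\big(U\cap\ball(v,r)\big)\\
&\le\gamma_{j-1}\,w(U)+A\sum_{r\ge0}\theta^r\gamma_{\Delta r}\sum_{v\in S}w\big(U\cap\ball(v,r)\big).
\end{align*}
The second line applies Lemma~\ref{lem:basic}(2) to $U\setminus S$. Each vertex lies in at most $6r+3$ of the balls $\ball(v,r)$ with $v\in S$, so the inner sum is at most $(6r+3)w(U)$. Therefore
\[
\gamma_j\le\gamma_{j-1}+\Gamma,\qquad\text{where}\quad\Gamma=A\sum_{r\ge0}(6r+3)\,\theta^r\gamma_{\Delta r}.
\]
The number $\Gamma$ is finite and does not depend on $j$. Hence $\gamma_j\le1+j\Gamma$ for all $j$.

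It remains to bound $\Gamma$ by a constant. Choose a constant $R\ge0$ with $A\sum_{r>R}(6r+3)\theta^r\Delta r\le1/2$. For $r>R$, substitute $\gamma_{\Delta r}\le\Delta r(1+\Gamma)$ into the definition of $\Gamma$ to get
\[
\Gamma\le A\sum_{r\le R}(6r+3)\,\theta^r\gamma_{\Delta r}+\frac{1+\Gamma}{2}.
\]
The finite sum is bounded by a constant, and so $\Gamma$ is too.
\end{proof}

\subsection{Graphs of bounded local treewidth}

This subsection is not needed for the theorems of the introduction. Following \cite{Chen}, say that $G$ has \emph{polynomially bounded local treewidth}, with parameters $a,d>0$, if every subgraph of diameter $D$ has treewidth at most $aD^d$. Constants may now also depend on $a$ and $d$.

The next theorem implies \cite[Theorems 5.3 and 5.7]{Chen}. Its proof keeps Chen's two stages, small diameter and small separators. Weighted ball growing, in the style of Awerbuch \cite{Awe85}, takes the place of the Linial--Saks decomposition.

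\begin{theorem}\label{thm:local}
If $G$ has polynomially bounded local treewidth and SSM holds, then the Glauber dynamics for the hardcore model has mixing time $O(n\log^3n)$.
\end{theorem}

\begin{proof}
Let $S\subseteq U$ and $X=U\cap\ball(S,\ell)$. Delete the vertices of $S$ one by one from both $U$ and $X$, applying \eqref{eq:entX} each time and bounding $\HH(X_r)$ by $\HH(U)$. The differences on both sides telescope. With $A'=A/(1-\theta)$ we obtain a two-block inequality in the spirit of \cite{Ces01}:
\begin{equation}\label{eq:set}
\HH(U)\le\HH(U\setminus S)+A'\,\HH\big(U\cap\ball(S,\ell)\big)+A'|S|\theta^\ell\,\HH(U).
\end{equation}

Fix $j\ge2$. Choose a positive integer $L=O(j)$ with $A'4^j\theta^L\le1/4$, and put $t=\lceil a(2jL)^d\rceil$. Then choose an integer $\ell=O(\log j)$ with $2(A')^2(j+1)(t+1)\theta^\ell\le1/4$, and put $m=\lceil\log_2(t+1)\rceil+\Delta\ell=O(\log j)$.

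Suppose first that $|U|\le2^j$ and that $G[U]$ has treewidth at most $t$. The separator $S$ of Lemma~\ref{lem:twsep} has $|\ball(S,\ell)|\le2^m$, so \eqref{eq:set} gives
\[
\HH(U)\le\HH(U\setminus S)+\kappa\,w(U),\qquad\text{where}\quad\kappa=A'\gamma_m+A'(t+1)\theta^\ell\gamma_j .
\]
Recurse on the components of $G[U\setminus S]$. Nothing is left after $j+1$ rounds, so $\HH(U)\le(j+1)\kappa\,w(U)$.

Now let $U$ be any nonempty set with $|U|\le2^j$. Choose $x\in U$ maximizing $\HH(x)$, and let $S_i=U\cap\ball(x,iL)$. Since $w(U)\le2^jw(S_0)$, some $i<j$ has $w(S_{i+1})\le2w(S_i)$. The set $S_{i+1}$ contains $U\cap\ball(S_i,L)$. It also lies in $\ball(x,jL)$, so it induces a graph of treewidth at most $t$. Apply \eqref{eq:set} to $S_i$ with radius $L$. By the previous paragraph and the bound $\HH(U)\le\gamma_j2^jw(S_i)$,
\[
\HH(U)\le\HH(U\setminus S_i)+\big(2A'(j+1)\kappa+A'4^j\theta^L\gamma_j\big)\,w(S_i).
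\]
Repeating this on $U\setminus S_i$ until no vertex remains shows that $\gamma_j$ is at most the expression in parentheses. By the choice of $L$ and $\ell$, that expression is at most $2(A')^2(j+1)\gamma_m+\gamma_j/2$. Thus $\gamma_j\le4(A')^2(j+1)\gamma_m$.

For $j$ above some constant $j_0$, we have $m<j$ and $4(A')^2(m+1)^2\le j+1$. Induction now gives $\gamma_j\le\gamma_{j_0}(j+1)^2$ for all $j$, which proves the theorem.
\end{proof}

\section{Proof of the Removal Inequality for Entropy}\label{sec:proof}

\begin{proof}[Proof of Lemma~\ref{lem:ent}]
Inequality \eqref{eq:ent} is the case $X=\{v\}$, $\ell=0$ of \eqref{eq:entX}, so we prove \eqref{eq:entX}. Every term is an average over pinnings on $V\setminus U$ and is homogeneous in $f$. We may therefore fix a pinning, work with the pinned distribution $\pi$, and assume $\E_\pi f=1$. (If $\E_\pi f=0$, all terms vanish.)

Let $\nu=f\pi$. For $v\in Y\subseteq U$, with $\eta$ the configuration on $U\setminus Y$, the definition of $\HH$ and the chain rule read
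\begin{equation}\label{eq:kl}
\HH(Y)=\E_{\eta\sim\nu}\DKL(\nu^\eta\,\|\,\pi^\eta),\qquad
\HH(Y)-\HH(Y-v)=\E_{\eta\sim\nu}\DKL(\nu^\eta_v\,\|\,\pi^\eta_v).
\end{equation}
In particular, the left side of \eqref{eq:entX} is $\DKL(\nu_v\,\|\,\pi_v)$. It is zero if a pinned neighbor of $v$ has spin $1$, so assume that none does. Each vertex has spin $0$ with conditional probability at least $1/(1+\lambda)$. Hence $p=\pi_v(1)$ satisfies $p(1-p)\ge b$, where $b=\lambda(1+\lambda)^{-\Delta-2}$. Bounding relative entropy by the $\chi^2$-divergence gives
\begin{equation}\label{eq:chi}
\HH(U)-\HH(U-v)\le(\nu_v(1)-p)^2/b .
\end{equation}

For $r\ge\ell$, let $h_r=\E_{X_r}\sigma_v$ be the $\pi$-probability that $\sigma_v=1$ given the spins outside $X_r$. For large $r$, the set $X_r$ contains the component of $v$ in $G[U]$, and then $h_r=p$. Therefore
\begin{equation}\label{eq:tel}
\nu_v(1)-p=\E_\nu[\sigma_v-h_\ell]+\sum_{r>\ell}\E_\nu[h_{r-1}-h_r].
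\end{equation}

For the first term, condition on the configuration $\eta$ outside $X_\ell=X$. By Pinsker's inequality, Jensen's inequality and \eqref{eq:kl},
\[
|\E_\nu[\sigma_v-h_\ell]|\le\E_{\eta\sim\nu}\,\dtv(\nu^\eta_v,\pi^\eta_v)\le\sqrt{\HH(X)-\HH(X-v)} .
\]
For the term with index $r$, condition on the configuration $\eta$ outside $X_r$, so that $h_r=\E_{\pi^\eta}h_{r-1}$. Given $\eta$, the function $h_{r-1}$ depends only on the spins in $X_r\setminus X_{r-1}$, which are at distance $r$ from $v$. By SSM, its values lie in an interval of length $C\theta^r$. The same three facts now give
\[
|\E_\nu[h_{r-1}-h_r]|
=\big|\E_{\eta\sim\nu}\big[\E_{\nu^\eta}h_{r-1}-\E_{\pi^\eta}h_{r-1}\big]\big|
\le C\theta^r\,\E_{\eta\sim\nu}\,\dtv(\nu^\eta,\pi^\eta)
\le C\theta^r\sqrt{\HH(X_r)} .
\]
Insert these bounds in \eqref{eq:tel} and apply Cauchy--Schwarz:
\[
(\nu_v(1)-p)^2\le\Big(1+\frac{C^2}{1-\theta}\Big)\Big(\HH(X)-\HH(X-v)+\sum_{r>\ell}\theta^r\,\HH(X_r)\Big).
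\]
Together with \eqref{eq:chi}, this is \eqref{eq:entX} with $A=\big(1+C^2/(1-\theta)\big)/b$.
\end{proof}

\end{document}
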